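\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[Semi-free circle actions in dimension 6]{A short proof of Li's classification of semi-free Hamiltonian circle actions in dimension 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semi-free Hamiltonian circle action on a closed connected symplectic 6-manifold $M$ with $\dim H^2(M)<3$, whose fixed components are points and surfaces. H.~Li listed the fixed point data and twist types that such an action can have. We give a short proof of this theorem. It replaces the family of reduced spaces by a single lattice of rank at most 3, whose definition does not involve the order of the critical levels. The same lattice gives the normal bundles of the fixed surfaces and the even part of the equivariant cohomology ring.
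\end{abstract}

\maketitle

\section{Introduction}

Let the circle act on a closed connected symplectic 6-manifold $(M,\omega)$ with moment map $\phi$. Throughout, the action is semi-free (every stabilizer is trivial or $S^1$), and every fixed component is a point or a surface. The fixed components are the critical manifolds of the Morse--Bott function $\phi$. Only two of them, $F_{\min}$ and $F_{\max}$, are local extrema \cite{A}. Each of the others is a point of index 2, a point of index 4, or a surface of index 2.

\begin{example}\label{ex1}
The action on $\CP^3$ with weights $(1,1,0,0)$ fixes two lines. Blowing up a line which meets both of them adds a point of index 2 and a point of index 4. Their order depends on the size of the blow-up.
\end{example}

\begin{example}\label{ex2}
The action on $\CP^2\times\CP^1$ with weights $(0,0,1)$ and $(0,1)$ has a minimal sphere, a sphere of index 2, a point of index 4 and an isolated maximum. The order of the middle two depends on the sizes of the factors.
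\end{example}

\begin{example}\label{ex3}
Let $\tilde\Sigma$ be a connected unbranched double cover of a surface of genus $g\geq1$. Divide $S^2\times S^2\times\tilde\Sigma$ by the involution which exchanges the spheres and acts on $\tilde\Sigma$ by the deck transformation. Simultaneous rotation of the spheres descends to the quotient, where it fixes three surfaces, of genera $g$, $2g-1$ and $g$.
\end{example}

Suppose that all fixed components are surfaces. Then the gradient flow of $\phi$, continued through the index 2 surfaces, identifies the reduced spaces $M_a=\phi^{-1}(a)/S^1$ at all regular levels \cite{GS,Mc}. Just above the minimum, $M_a$ is a sphere bundle over $F_{\min}$, and just below the maximum it is a sphere bundle over $F_{\max}$.

\begin{definition}[\cite{L1}]
Such an action has a \textbf{twist} if the classes dual to the fibers of these two bundles are different.
\end{definition}

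\begin{definition}
The \textbf{fixed point data} consist of the fixed components up to diffeomorphism, their indices, and the degrees $b_{\min}$, $b_{\max}$ of the normal bundles of those extrema which are surfaces.
\end{definition}

Our purpose is to give a short proof of the following theorem. Here $\Sigma_g$ is the surface of genus $g$.

\begin{theorem}[Li {\cite[Theorem 1]{L1}}]\label{thm1}
If $\dim H^2(M)<3$, then, after reversing the action if necessary, the fixed point data and the twist type appear in this table.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|c|l}
type & $F_{\min}$ & other components & $F_{\max}$ & conditions\\ \hline
\textup{(1)} & point & $S^2$ & point & \\
\textup{(2)} & point & $S^2$, $S^2$ & point & the spheres are on different levels\\
\textup{(3)} & $S^2$ & $S^2$, point of index $4$ & point & $b_{\min}$ odd\\
\textup{(4)} & $S^2$ & none & $S^2$ & twist, $b_{\min}=b_{\max}=2$\\
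\textup{(5)} & $S^2$ & point of index $2$, & $S^2$ & $b_{\min}=b_{\max}=1$\\[-3pt]
 & & point of index $4$ & & \\
\textup{(6a)} & $\Sigma_g$ & $\Sigma_{g_1}$ & $\Sigma_g$ & no twist,\\[-3pt]
 & & & & $b_{\min}+b_{\max}=-2(1+g_1-2g)$\\
\textup{(6b)} & $S^2$ & $S^2$ & $S^2$ & twist, $b_{\min}$ and $b_{\max}$ even,\\[-3pt]
 & & & & $b_{\min}b_{\max}=0$
\end{tabular}
\end{center}
\end{theorem}

\begin{remark}
Examples \ref{ex1} and \ref{ex2} show that in types (5) and (3) the two middle components may come in either order, or share a level. In \cite{L2}, Li realizes all the entries of the table, those of type (6a) when $1+g_1-2g>0$, and shows that $1+g_1-2g<0$ is impossible. Corollary 1 of the arXiv version of \cite{L2} excludes the value $0$ as well, but it occurs in Example~\ref{ex3}.
\end{remark}

The proof yields two more results of \cite{L1} with little extra work.

\begin{proposition}\label{prop1}
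Let $b_-$ and $b_+$ be the degrees of the negative and positive normal bundles of an index 2 surface in Theorem~\ref{thm1}. Then $(b_-,b_+)$ equals
\begin{itemize}
\item $(2,2)$ in type \textup{(1)};
\item $(1,0)$ for the first sphere and $(0,1)$ for the second in type \textup{(2)};
\item $(1-b_{\min},1)$ in type \textup{(3)};
\item $(m-b_{\min},m-b_{\max})$, with $m=1+g_1-2g$ in type \textup{(6a)} and $m=1$ in type \textup{(6b)}.
\end{itemize}
\end{proposition}

\begin{theorem}\label{thm2}
If $\dim H^2(M)<3$, the fixed point data and the twist type determine $H^{\mathrm{even}}_{S^1}(M;\Z)$ as a subring of $H^{\mathrm{even}}_{S^1}(M^{S^1};\Z)$.
\end{theorem}

Classes of odd degree occur only in type (6a). We do not treat them, and they do not appear in the computation in \cite[Section 4]{L1} either.

Li proves Theorem~\ref{thm1} by following the reduced space and its Euler class across each critical level. That proof uses the blow-ups and blow-downs of \cite{GS}, symplectic cutting, localization, the adjunction formula, the Duistermaat--Heckman formula, and the theorem of \cite{TW1} on isolated fixed points. It divides into cases according to the list of fixed components, their order, and the parity of $b_{\min}$. The related classifications in \cite{CHS} and \cite{C} also follow the reduced spaces. Tolman \cite{T} treats $\dim H^2(M)=1$, without the semi-free hypothesis, using equivariant Morse theory and localization.

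We use these last two tools. The simplification comes from grouping the fixed components by index instead of by level. Let $\Lambda\subset H^2_{S^1}(M;\Z)$ consist of the classes of weight zero on every index 2 surface. These surfaces contribute nothing when a product of two such classes is localized. So $\Lambda$ has one quadratic form with two explicit descriptions, one from the minimum and the index 2 points, the other from the maximum and the index 4 points. The table results from comparing them. No blow-up or blow-down has to be followed, there is no division into cases by order or parity, and reduced spaces are needed only to translate the word ``twist''.

Several ingredients have earlier models. The form on $\Lambda$ imitates Kalkman's formula \cite{Ka} for the intersection form of a reduced space. The classes $\tau_S$ and $x$ below are Kirwan's \cite{K}. Li uses them after the classification to compute cohomology, and identifies the image of $x$ with the fiber class \cite[Section 4]{L1}. Lemma~\ref{lem2} is the counterpart in $\Lambda$ of the wall-crossing and adjunction formulas. Classes of square zero are used in a similar way in \cite[Section 3]{CHS}, and our last step is a symmetric version of Li's area argument for type (6b).

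\section{Proof of Theorem 1}

Fix an invariant compatible almost complex structure. The normal bundle $\nu_F$ of a fixed component $F$ has weights $\pm1$, and its part $\nu_F^-$ of weight $-1$ has real rank $\ind F$. Let $e$ denote the equivariant Euler class, $\lambda\in H^2_{S^1}(\mathrm{pt})$ the class of the representation of weight $1$, and $u$ the positive generator of $H^2$ of a fixed surface. For $\alpha\in H^2_{S^1}(M)$ write
\[
\alpha|_F=w_F(\alpha)\lambda+d_F(\alpha)u ,
\]
with $d_F=0$ if $F$ is a point. We call $w_F(\alpha)$ the \emph{weight} of $\alpha$ at $F$. Let $c$ be the equivariant first Chern class of $M$. Let $\Omega$ be the equivariant symplectic class, so that $w_F(\Omega)=-\phi(F)$, and $d_F(\Omega)$ is the area $A(F)>0$ when $F$ is a surface. Coefficients are integers, except that we tensor with $\R$ when $\Omega$ appears.

We use two standard results. First, $\phi$ is a perfect Morse--Bott function, and for each critical value $a$ the sets $M^t=\{\phi\leq t\}$ give an exact sequence
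\begin{equation}\label{morse}
0\to\bigoplus_{\phi(F)=a}H^{j-\ind F}_{S^1}(F)\to H^j_{S^1}(M^{a+\epsilon})\to H^j_{S^1}(M^{a-\epsilon})\to0 ,
\end{equation}
in which the image of $(\beta_F)$ restricts to $\beta_F\,e(\nu_F^-)$ on each $F$ (\cite{K,TW2}; see also \cite[Section 2]{T}). Second, by the localization formula \cite{AB,BV},
\begin{equation}\label{loc}
\sum_F\int_F\frac{\beta|_F}{e(\nu_F)}=0\qquad\text{for all }\beta\in H^4_{S^1}(M).
\end{equation}

\begin{lemma}\label{lem1}
Let $t>\min\phi$ be a regular value. A class in $H^2_{S^1}(M^t)$ is determined by its restriction to $F_{\min}$ and its weights at the index 2 components in $M^t$, and these can be prescribed arbitrarily.

For an index 2 surface $S$, let $\tau_S\in H^2_{S^1}(M)$ vanish on $F_{\min}$ and have weight $-1$ at $S$ and weight $0$ at the other index 2 components. Then $\tau_S|_S=-\lambda+b_-u$, and $\tau_S|_F=0$ for every other fixed component $F$ with $\phi(F)\leq\phi(S)$.
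\end{lemma}

\begin{proof}
Induct over the critical levels, using \eqref{morse} with $j=2$. Components of index greater than 2 contribute nothing. A component $F$ of index 2 contributes one generator. It restricts on $F$ to $e(\nu_F^-)$, which has weight $-1$, and it vanishes on the other components of $M^{\phi(F)+\epsilon}$. This proves the first statement. By uniqueness, $\tau_S$ restricts to this generator on $M^{\phi(S)+\epsilon}$.
\end{proof}

Call $F_{\min}$ and the points of index 2 the \emph{lower} components, and call $F_{\max}$ and the points of index 4 the \emph{upper} components, whatever their levels. Let $N$ be the number of points of index 2, and $s$ the number of surfaces of index 2. Let $g$ be the genus of $F_{\min}$ and put $b=b_{\min}$. If $F_{\min}$ is a point, put $g=0$ and $b=-1$.

Reversing the action changes the signs of $\phi$ and $\lambda$, preserves $c$ and $\Omega$, and exchanges the lower and upper components. \emph{A prime denotes the corresponding object for the reversed action.} Perfection and Poincar\'e duality give $2g=\dim H^1(M)=\dim H^5(M)=2g'$. Put $\chi=2-2g$.

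Now define
\[
\Lambda=\{\alpha\in H^2_{S^1}(M): w_S(\alpha)=0\text{ for every index 2 surface }S\}.
\]
By Lemma~\ref{lem1}, restriction to the lower components identifies $\Lambda$ with $H^2_{S^1}(F_{\min})\oplus\Z^N$. Thus $\alpha\in\Lambda$ has \emph{lower coordinates} $(w,d,v)$, where $\alpha|_{F_{\min}}=w\lambda+du$ and $v\in\Z^N$ lists the weights at the index 2 points. The reversed action gives \emph{upper coordinates}. If $r$ is the rank of $\Lambda$, perfection gives
\begin{equation}\label{rank}
r+s=\dim H^2(M)+1\leq3 .
\end{equation}

For $\alpha,\beta\in\Lambda$, the product $\alpha\cup\beta$ vanishes on every index 2 surface. So by \eqref{loc} we may define
\[
\alpha\cdot\beta=\lambda\sum_{F\text{ lower}}\int_F\frac{\alpha\cup\beta}{e(\nu_F)}
=-\lambda\sum_{F\text{ upper}}\int_F\frac{\alpha\cup\beta}{e(\nu_F)},
\]
and this pairing is unchanged by reversing the action. Write $\alpha^2=\alpha\cdot\alpha$. The Euler class is $\lambda^3$ at an isolated minimum, $\lambda^2+b\lambda u$ at a minimal surface, and $-\lambda^3$ at a point of index 2. Hence
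\begin{equation}\label{form}
\alpha^2=\begin{cases} w^2-|v|^2&\text{if $F_{\min}$ is a point,}\\
2wd-bw^2-|v|^2&\text{if $F_{\min}$ is a surface.}\end{cases}
\end{equation}

We need three elements of $\Lambda$. Write $\mathbf 1=(1,\dots,1)\in\Z^N$.
\begin{itemize}
\item The class $\ell=\lambda+\sum_S\tau_S$ has coordinates $(1,0,\mathbf 1)$.
\item The class $c$ has coordinates $(3,0,\mathbf 1)$ if $F_{\min}$ is a point, and $(2,\chi+b,\mathbf 1)$ if it is a surface.
\item If $F_{\min}$ is a surface, $x$ is the class with coordinates $(0,1,0)$.
\end{itemize}
From \eqref{form},
\begin{equation}\label{products}
\ell^2=-b-N,\qquad c\cdot\ell=\chi+\ell^2,\qquad x^2=0,\qquad x\cdot\ell=1,\qquad x\cdot c=2 .
\end{equation}

\begin{lemma}\label{lem2}
For an index 2 surface $S$ of genus $g_1$, the class $\eta_S=\tau_S+\tau_S'$ lies in $\Lambda$, and
\[
d_S(\alpha)=\alpha\cdot\eta_S\quad(\alpha\in\Lambda),\qquad 2-2g_1=(c-\eta_S)\cdot\eta_S .
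\]
Moreover $\sum_S\eta_S=\ell+\ell'$, and
\begin{equation}\label{key}
\ell\cdot\ell'=\chi\quad\text{if }s=0,\qquad\qquad \ell\cdot\ell'=1+g_1-2g\quad\text{if }s=1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\eta_S|_S=(-\lambda+b_-u)+(\lambda+b_+u)=(b_-+b_+)u$, so $\eta_S\in\Lambda$. Apply \eqref{loc} to $\alpha\cup\tau_S$ and multiply by $\lambda$. This class vanishes on the lower components and on the index 2 surfaces other than $S$. On $S$ it equals $-d_S(\alpha)\lambda u$, while $e(\nu_S)=(\lambda+b_+u)(-\lambda+b_-u)$, so $S$ contributes $d_S(\alpha)$. On the upper components $\tau_S=\eta_S$, so they contribute $-\alpha\cdot\eta_S$. This proves the first formula. The second follows, because $c-\eta_S$ restricts to $c_1(TS)$.

Adding $\ell=\lambda+\sum\tau_S$ and $\ell'=-\lambda+\sum\tau'_S$ gives $\sum\eta_S=\ell+\ell'$. By \eqref{products},
\[
(c-\ell-\ell')\cdot(\ell+\ell')=2\chi-2\,\ell\cdot\ell' .
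\]
The left side is $0$ if $s=0$, and $2-2g_1$ if $s=1$. This is \eqref{key}.
\end{proof}

\begin{lemma}\label{lem3}
If all fixed components are surfaces, there is a twist exactly when $x\neq x'$.
\end{lemma}

\begin{proof}
Restriction to a regular level gives a map $\kappa_a:\Lambda\to H^2(M_a)$. Just above the minimum, $M_a$ is the projectivization of $\nu_{F_{\min}}$. There $\kappa_a$ is an isomorphism by the Leray--Hirsch theorem, and $\kappa_a(x)$ is dual to the fiber. The same holds for $x'$ just below the maximum. It remains to see that the flow identifies the classes $\kappa_a(\alpha)$ for different $a$.

Every class in $H^2_{S^1}(M)$ is the Chern class of an equivariant line bundle \cite{HY}. For $\alpha\in\Lambda$, the circle acts trivially on the fibers over the index 2 surfaces, so the bundle descends to $Q=(M\setminus(F_{\min}\cup F_{\max}))/S^1$. Thus all the $\kappa_a(\alpha)$ are restrictions of one class on $Q$. The flow moves one reduced space to another by a homotopy inside $Q$, so it identifies these restrictions.
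\end{proof}

By \eqref{rank} there are three cases: $s=0$; $s\geq1$ and $r=1$; $s=1$ and $r=2$.

\subsection{There is no index 2 surface}
Here $\ell=\lambda=-\ell'$, so \eqref{products} and \eqref{key} give $b+N=\chi$, and likewise $b'+N'=\chi$. An isolated minimum would force $N=3$ and $r=4$, and the same argument excludes an isolated maximum. So both extrema are surfaces, $N=N'=r-2\leq1$, and $b=b'=\chi-N$.

Let $p$ and $q$ run over the points of index 2 and 4. By \eqref{form},
\[
\Omega\cdot\ell=A(F_{\min})+b\,\phi(F_{\min})+\sum\phi(p),\qquad
\Omega\cdot\ell'=A(F_{\max})-b\,\phi(F_{\max})-\sum\phi(q).
\]
These add up to zero. With $h=\phi(F_{\max})-\phi(F_{\min})$, we get
\[
0<A(F_{\min})+A(F_{\max})=bh+\sum\phi(q)-\sum\phi(p)\leq(b+N)h=\chi h .
\]
Hence $g=0$ and $b=b'=2-N$. If $N=1$, this is type (5). If $N=0$, there is a twist because $x\cdot\ell=1$ and $x'\cdot\ell=-1$, and this is type (4).

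\subsection{There is an index 2 surface and the lattice has rank 1}
Here both extrema are points and $N=N'=0$. So $\Lambda=\Z\ell$, $\ell^2=1$ and $c=3\ell=3\ell'$. Write $\eta_S=a_S\ell$. By Lemma~\ref{lem2}, $\sum a_S=2$, and $S$ has Euler characteristic $a_S(3-a_S)$. If $s=1$, then $a_S=2$ and $S$ is a sphere. This is type (1).

If $s=2$, call the surfaces $S_1$, $S_2$, and arrange that $0=\phi(S_1)\leq\phi(S_2)$. Put $t=-\phi(F_{\min})>0$. By Lemma~\ref{lem1}, $\Omega-t\ell$ vanishes on $M^{\epsilon}$, so $0<A(S_1)=t\,d_{S_1}(\ell)=t\,a_{S_1}$. Reversing the action gives $a_{S_2}>0$. Hence $a_{S_1}=a_{S_2}=1$, and both surfaces are spheres. If they were on one level, $\tau_{S_2}$ and $\tau'_{S_2}$ would both vanish on $S_1$ by Lemma~\ref{lem1}, whereas $d_{S_1}(\eta_{S_2})=\ell^2=1$. This is type (2).

\subsection{There is one index 2 surface and the lattice has rank 2}
Let $S$ be the surface and $g_1$ its genus. Either $F_{\min}$ is a surface and $N=0$, or it is a point and $N=1$, and similarly for $F_{\max}$. We look at the solutions $\alpha\in\Lambda$ of
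\begin{equation}\label{null}
\alpha^2=0,\qquad\alpha\cdot c=2 .
\end{equation}
By \eqref{products}, $x$ is a solution if $F_{\min}$ is a surface, and $\ell$ is a solution if it is a point.

\smallskip
\emph{Suppose that an extremum is a point.} We may take it to be $F_{\max}$, and $g=0$. In upper coordinates, \eqref{null} reads $w^2=v^2$, $3w-v=2$. The only integer solution is $w=v=1$, which is $\ell'$. If $F_{\min}$ were a point, we would have $\ell=\ell'$ and $\ell\cdot\ell'=0$, so $g_1=-1$ by \eqref{key}. Therefore $F_{\min}$ is a sphere and $x=\ell'$. Now $\ell\cdot\ell'=1$, so $g_1=0$. The form $w^2-v^2$ takes odd values, hence so does $2wd-bw^2$, and $b$ is odd. This is type (3).

\smallskip
\emph{Suppose that both extrema are surfaces.} Put $k=b/2$ and $k'=b'/2$. For the solution $x'=w\ell+dx$, the equations \eqref{null} read
\[
w(d-kw)=0,\qquad (1-g)w+(d-kw)=1 .
\]

If $w=0$, then $x'=x$ and there is no twist. Pairing $c=2\ell+(\chi+b)x$ with $\ell'$ gives $\chi-b'=2\,\ell\cdot\ell'+\chi+b$. By \eqref{key}, $b+b'=-2(1+g_1-2g)$. This is type (6a).

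If $w\neq0$, there is a twist, $d=kw$, and $w=1-g=\pm1$. So $k$ is an integer and $\ell=wx'-kx$. By symmetry, $k'$ is an integer and $\ell'=wx-k'x'$. Arrange that $\phi(S)=0$, so that $\Omega\in\Lambda\otimes\R$. The numbers $t=\Omega\cdot x=-\phi(F_{\min})$ and $t'=\Omega\cdot x'=\phi(F_{\max})$ are positive. We have $A(F_{\min})=\Omega\cdot(\ell+2kx)$ by \eqref{form}, and $A(S)=\Omega\cdot(\ell+\ell')$ by Lemma~\ref{lem2}. Therefore
\begin{align*}
A(F_{\min})+A(F_{\max})&=w(t+t')+(kt+k't'),\\
A(S)&=w(t+t')-(kt+k't').
\end{align*}
Both are positive, so $|kt+k't'|<w(t+t')$. Hence $w=1$, $g=0$ and $kk'\leq0$. On the other hand $x\cdot x'=w=1$, so $\ell\cdot\ell'=1+kk'$, and \eqref{key} gives $g_1=kk'$. Thus $g_1=kk'=0$. This is type (6b), and Theorem~\ref{thm1} is proved. \qed

\section{Proof of Proposition 1}

If $s=1$, then $\ell|_S=\lambda+\tau_S|_S=b_-u$. By Lemma~\ref{lem2} and \eqref{products},
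\[
b_-=\ell\cdot(\ell+\ell')=(1+g_1-2g)-b-N,
\]
and $b_+$ is given by the same formula with $b'$ and $N'$. These are the stated values. In type (2), $\tau_{S_2}$ vanishes on $S_1$. So $S_1$ has $b_-=d_{S_1}(\ell)=1$ and $b_-+b_+=\eta_{S_1}^2=1$. Reversing the action gives the values for $S_2$. \qed

\section{Proof of Theorem 2}

Restriction to the fixed set is injective by \eqref{morse}. We find its image in each even degree. In degree $0$ it consists of the constants.

Let $j\geq4$ be even. Multiplication by $e(\nu_F^-)$ maps onto $H^j_{S^1}(F)$ whenever $j\geq\ind F+\dim F$, and this inequality fails only for $j=4$ and $F=F_{\max}$. Working upwards with \eqref{morse}, we see that every class of degree $j\geq6$ on the fixed set is a restriction, and that every class of degree $4$ agrees with a restriction away from $F_{\max}$. A class of degree 4 supported on $F_{\max}$ satisfies \eqref{loc} exactly when it is a multiple of $e(\nu_{F_{\max}})$, and it is then a restriction. So the image in degree 4 is defined by the equation \eqref{loc}, whose coefficients are known by Proposition~\ref{prop1}.

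In degree 2, Lemma~\ref{lem1} shows that a rational class with integral restrictions is integral. It is therefore enough to know the restrictions of $\dim H^2(M)+1$ independent classes. Those of $\lambda$ and $c$ are known by Proposition~\ref{prop1}, which settles types (1) and (4). In the other types we need a third class. Its independence from $\lambda$ and $c$ can be read off from the weights at $F_{\min}$ and the index 2 components.

In type (2), take $\tau_{S_2}$. It vanishes on $F_{\min}$ and $S_1$, and it equals $-\lambda$ on $S_2$. On $F_{\max}$ it agrees with $\eta_{S_2}=\ell'$, so it equals $-\lambda$ there too.

In the remaining types, take $x$. In types (3), (6a) and (6b) we found that $x$ equals $\ell'$, $x'$ and $\ell'+k'x'$ respectively. This gives its restrictions to the upper components, and $d_S(x)=x\cdot(\ell+\ell')$ equals $1$, $2$ and $1-k'$ respectively. In type (5), the equations $x\cdot\ell'=-1$, $x\cdot c=2$, $x^2=0$ read, in upper coordinates,
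\[
d-w-v=-1,\qquad w+2d-v=2,\qquad 2wd-w^2-v^2=0 .
\]
They give $d=3-2w$, $v=4-3w$ and $(w-1)(7w-8)=0$. Hence $w=d=v=1$. \qed

\end{document}
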